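# Does strong Ekman damping expose the downscale energy cascade in two-layer quasi-geostrophic turbulence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-layer quasi-geostrophic model, the Danilov inequality $k^2\Pi_E<\Pi_G$ between the energy and potential enstrophy fluxes has been established for small Ekman coefficients $\nu_E$. Its failure at large $\nu_E$ has been proposed as a way to expose a $k^{-5/3}$ range. The existence of an inertial range has been assumed throughout. We treat large $\nu_E$, with white large-scale thermal forcing and white large-scale stirring of the bottom layer. For every stationary solution, we prove that the top-layer potential enstrophy cascades with constant flux as the viscosity $\nu\to0$ and $\nu\nu_E\to\infty$. If $\nu^3\nu_E\to\infty$, the inequality holds far beyond the deformation wavenumber, with the bottom-layer flux smoothed in wavenumber. For weak thermal forcing we compute the energy spectrum and the energy flux. There is a double downscale cascade, but the spectrum steepens at its end instead of flattening.

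## 1. Introduction

A flow that conserves both energy and enstrophy cannot send the two to small scales in arbitrary proportion. In the theory of Kraichnan, Leith and Batchelor [1–3], only enstrophy goes downscale, and the energy spectrum there is $k^{-3}$. The atmospheric spectrum, however, flattens to $k^{-5/3}$ at large wavenumbers [4]. Tung and Orlando [5] attributed this to simultaneous downscale fluxes $\Pi_E$ of energy and $\Pi_G$ of potential enstrophy, with a transition near $k_t=(\Pi_G/\Pi_E)^{1/2}$.

Gkioulekas and Tung [6] observed that such a transition requires a violation of the Danilov inequality $k^2\Pi_E(k)<\Pi_G(k)$. For the two-layer model with ordinary viscosity, they gave $\nu_E<4\nu k_{\max}^4/k_R^2$ as a sufficient condition for the inequality. Here $k_R$ is the deformation wavenumber and $k_{\max}$ the dissipation cutoff. They argued that stronger Ekman damping may break it. Gkioulekas extended the sufficient conditions to other dissipation operators and to more layers [7, 8], and studied the Ekman term further in [9]. These conditions all bound the asymmetry of the dissipation from above. The case of large $\nu_E$ was left open, because it seemed to require phenomenological information about the spectra.

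A second gap is that these arguments do not show that any cascade takes place. The rigorous flux laws for the stochastic Navier–Stokes, Charney–Hasegawa–Mima and surface quasi-geostrophic equations [10–12] are also conditional, since they assume weak anomalous dissipation. Unconditional results are known for passive scalars [13], and for the Euler equations with an added, spatially rough transport noise [14].

In the present paper we address both gaps for one class of additive forces supported on finitely many Fourier modes. The bottom layer is stirred at a single wavenumber, which we take as the unit. The stirring amplitude fixes the unit of time. Thermal forcing at wavenumbers up to $k_f$ injects potential enstrophy into the top layer at the rate $\eta$. We prove the following for all stationary solutions.

1. If $k_R>2$, the top-layer flux tends to $\eta$ at every $k\ge k_f$ as $\nu\to0$ and $\nu\nu_E\to\infty$ (Theorem 1).
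2. If also $\nu^3\nu_E\to\infty$, then for $k\ge k_f$ and $1\ll k\ll k_R^2$ we have, to leading order, $k^2\Pi_E\le\eta/3$ and $\Pi_G\ge3\eta/4$. The bottom-layer part of $\Pi_G$ is smoothed in wavenumber (Theorem 2).
3. For weak thermal forcing, the upper restriction on $k$ disappears. The energy spectrum is asymptotically $4\eta/[k(k^2+k_R^2/2)]$, and the energy flux has a closed form (Theorem 3).

The first two results do not require $\eta$ to be small, and they retain the full self-advection of the top layer. For $k_{\max}\sim\nu^{-1/2}$, the threshold of [6] is $\nu\nu_E\sim k_R^{-2}$. All three results therefore concern the side of that threshold on which a violation was expected.

The mechanism is that random straining by the bottom layer removes energy from the top layer without removing its potential enstrophy. Several ideas here come from earlier work. Salmon [15] described the stirring of the baroclinic field by large-scale flow, and Kraichnan [16] studied the energy exchange between small eddies and a random strain. Coghi and Maurelli [17] and Bagnara, Galeati and Maurelli [18] showed that rough transport noise dissipates a negative Sobolev norm which the nonlinearity conserves. We obtain such a sign from smooth stirring, by means of the finite deformation radius. Our averaging uses perturbed test functions, as in Debussche and Pappalettera [19]; see also [20]. Transport noise imposed directly on the two-layer model was studied in [21].

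Section 2 formulates the model, and section 3 carries out the averaging. The cascade is derived in section 4 and the flux inequality in section 5. Section 6 treats weak thermal forcing, and section 7 concludes.

## 2. The two-layer model with a stirred bottom layer

### 2.1. The formal setup

All fields are real and have zero mean on a flat torus. We write $p$ for a nonzero vector of the dual lattice, and $s=|p|^2$. The spatial average of $uv$ is $(u,v)$, the Sobolev norms are $\|u\|_\sigma^2=\sum s^\sigma|u_p|^2$, and $\langle\cdot\rangle$ is the ensemble average. With $b=k_R^2/2$, the potential vorticities are
$$\zeta_1=\Delta\psi_1-b(\psi_1-\psi_2),\qquad \zeta_2=\Delta\psi_2+b(\psi_1-\psi_2).$$
The governing equations are
$$d\zeta_1+J(\psi_1,\zeta_1)\,dt=\nu\Delta\zeta_1\,dt+d\xi,\tag{2.1}$$
$$d\zeta_2+J(\psi_2,\zeta_2)\,dt=(\nu\Delta\zeta_2-\nu_E\Delta\psi_2)\,dt-d\xi-\sqrt2\,\gamma\ell\lambda\sum_je_j\,d\beta_j,\tag{2.2}$$
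where
$$\gamma=1+\frac1b,\qquad \ell=\frac{2b+1}{b+1},\qquad\lambda=\frac{\nu_E}{\ell}+\nu .$$
The Ekman term is that of [6]. The viscosity acts on potential vorticity, one of the two configurations of [7], whereas in [6] it acts on relative vorticity.

The thermal forcing is a finite sum $\xi=\sum_i g_i(x)\tilde\beta_i(t)$ with Fourier support in $|p|\le k_f$, where $k_f\ge1$. We set $\eta=\frac12\sum\|g_i\|_0^2$. The $\beta_j$ and $\tilde\beta_i$ are independent standard Brownian motions.

To define the stirring, let $M=-M$ be a set of lattice vectors of length one, with polar angles $\alpha_m$. We choose weights $c_m=c_{-m}>0$ such that
$$\sum c_m=1,\qquad\sum c_me^{2i\alpha_m}=\sum c_me^{4i\alpha_m}=0.\tag{2.3}$$
The $e_j$ are the functions $\sqrt{2c_m}\cos(m\cdot x)$ and $\sqrt{2c_m}\sin(m\cdot x)$, with one $m$ from each pair $\pm m$. One example is the first shell of the hexagonal lattice, with equal weights. Another is the unit shell of the square lattice $\frac15\mathbb Z^2$, with total weight $527/1152$ shared equally by the four axial vectors and the rest shared equally by the other eight. Any nonzero stirring amplitude can be brought to the one in (2.2) by changing the unit of time.

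We assume throughout that
$$b>2,\qquad0<\eta\le\eta_0,\qquad0<\nu\le1,\qquad\nu\nu_E\ge1,$$
and we set
$$\mu=(\nu^3\nu_E)^{-1/2}.$$
Constants in $C$, $O(\cdot)$ and $\lesssim$ may depend on the lattice, the weights, $b$, $k_f$, $\eta_0$, and any filter wavenumber in use. They never depend on $\nu$, $\nu_E$, $\eta$ or the solution. Constants in $O_*(\cdot)$ and $\lesssim_*$ depend only on the lattice and the weights.

### 2.2. Conservation laws and fluxes

The Jacobians conserve $E=-\frac12\sum(\psi_i,\zeta_i)$ and each $G_i=\frac12\|\zeta_i\|_0^2$. Both damping terms dissipate $E$. The contribution of the Ekman term to the balance of $G_1+G_2$ is at most $\frac\nu2\|\zeta\|_1^2+C(\nu,\nu_E)E$, by interpolation. Hence $G_1+G_2$ plus a large multiple of $E$ is a Lyapunov function.

The standard arguments for the two-dimensional Navier–Stokes equations [22, Chapter 2] then give global well-posedness in $L^2$ and the existence of invariant measures. Under any invariant measure, all moments of $\|\zeta\|_0$ and the second moment of $\|\zeta\|_1$ are finite. We fix any such measure and take the corresponding solution for $t\in\mathbb R$, stationary jointly with the noise increments. Uniqueness of the measure is not needed.

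With $P_k$ the projection on $|p|\le k$, the fluxes are
$$\Pi_{G_i}(k)=\langle(J(\psi_i,\zeta_i),P_k\zeta_i)\rangle,\qquad\Pi_E(k)=-\sum_i\langle(J(\psi_i,\zeta_i),P_k\psi_i)\rangle .$$
For $k\ge k_f$, each flux equals the corresponding dissipation in $|p|>k$. For the bottom layer we use the smoothed flux
$$\widetilde\Pi_{G_2}(k)=\big\langle(J(\psi_2,\zeta_2),k^2(k^2-\Delta)^{-1}\zeta_2)\big\rangle=\int_0^\infty\frac{2qk^2}{(k^2+q^2)^2}\,\Pi_{G_2}(q)\,dq .$$
The weight has integral one, so smoothing leaves a constant flux unchanged. All other fluxes have sharp cutoffs.

### 2.3. Removing the stirring flow

We identify Fourier multipliers with their symbols, and define
$$h_B=\frac1{B+s},\qquad h=h_b,\qquad\Lambda=\frac{s(s+2b)}{s+b},\qquad D=s(\nu_E+\nu\Lambda).$$
The symbol $\Lambda$ increases with $s$, lies between $s$ and $2s$, and equals $\ell$ at $s=1$. Writing $\theta=\zeta_1$ and $\chi=-h\theta$, we have
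$$\psi_1=\chi+bh\psi_2,\qquad\zeta_2=b\chi-\Lambda\psi_2,\qquad E=\tfrac12(\theta,h\theta)+\tfrac12(\psi_2,\Lambda\psi_2).$$

Let $z_j$ be the stationary solution of $dz_j=-\lambda z_j\,dt+\sqrt2\lambda\,d\beta_j$, which has variance $\lambda$. Put $\Psi=\sum z_je_j$ and $\psi_2=\gamma\Psi+\phi$. Then $\psi_1=\Psi+\chi+bh\phi$. Since $J(\Psi,\Lambda\Psi)=0$, the equations become
$$d\theta=\Big[-\sum z_jT_j\theta+\mathcal M\Big]dt+d\xi,\tag{2.4}$$
$$\Lambda\,d\phi=\Big[-D\phi+\sum z_jS_j\theta+\mathcal N\Big]dt+(1-bh)\,d\xi.\tag{2.5}$$
Here $T_j=J(e_j,\cdot)$ is antisymmetric, $S_j=b(hT_j-\gamma T_jh)$, and
$$\mathcal M=-J(\chi+bh\phi,\theta)+\nu\Delta\theta,$$
$$\mathcal N=-\gamma J(\Psi,(\Lambda-\ell)\phi)-J(\phi,\Lambda\phi)+bhJ(\chi+bh\phi,\theta)+bJ(\phi,\chi).$$
No approximation has been made. We write $n_p=\langle|\theta_p|^2\rangle$.

## 3. The limit of strong Ekman damping

### 3.1. Moment bounds

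We need two bounds on the Jacobian:
$$|(J(u_1,u_2),u_3)|\lesssim\|u_1\|_2\|u_2\|_0\|u_3\|_2,\qquad|(J(v,u),\Lambda u)|\lesssim\|v\|_4\|u\|_1^2.\tag{3.1}$$
The first follows by moving the derivative off $u_2$ and using $H^1\subset L^4$. For the second, $\Lambda+\Delta$ is bounded on $L^2$, and integration by parts bounds $(J(v,u),\Delta u)$ by $C\sup|\nabla^2v|\,\|u\|_1^2$. Since $(J(u_1,u_2),u_3)$ is totally antisymmetric, we obtain
$$\begin{aligned}\|\mathcal M\|_{-2}&\lesssim(1+\|\theta\|_0+\|\phi\|_1)\|\theta\|_0,\\ \|\mathcal N\|_{-4}&\lesssim|z|\|\phi\|_1+(\|\theta\|_0+\|\phi\|_1)^2,\\ |(\phi,\mathcal N)|&\lesssim|z|\|\phi\|_1^2+\|\phi\|_1\|\theta\|_0^2.\end{aligned}\tag{3.2}$$
In the last line only $(\phi,J(\Psi,\Lambda\phi))$ and $(h\phi,J(\chi,\theta))$ survive.

Itô's formula for powers of $\|\theta\|_0^2$ and of $E$ gives, for every integer $r\ge1$,
$$\nu\langle\|\theta\|_1^2\rangle=\eta,\qquad\langle\|\theta\|_0^{2r}\rangle\lesssim(\eta/\nu)^r,\qquad\langle E^r\rangle\lesssim(\nu_E^2/\nu)^r.\tag{3.3}$$
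Constants in moment bounds may depend on $r$.

Now let $V=(\phi,\Lambda\phi)$, which is comparable to $\|\phi\|_1^2$. Its quadratic variation is at most $CV\,dt$. By (2.5), (3.2) and Young's inequality, its drift is at most
$$-\tfrac12\nu_EV-2\nu\|\phi\|_2^2+C|z|V\mathbf 1_{|z|>c\nu_E}+CY,\qquad Y=1+\frac{|z|^2\|\theta\|_0^2+\|\theta\|_0^4}{\nu_E},$$
for some $c>0$. Applying Itô's formula to $V^r$, we find
$$\nu_E\langle V^r\rangle\lesssim\langle V^{r-1}Y\rangle+\langle|z|V^r\mathbf 1_{|z|>c\nu_E}\rangle .$$

The event $|z|>c\nu_E$ has probability exponentially small in $\nu_E$. The moments of $V\lesssim E+|z|^2$ are polynomially bounded in $\nu_E$, by (3.3). Thus the last term is smaller than any power of $1/\nu_E$. Also $\langle Y^r\rangle\lesssim\nu^{-r}$. Hölder's inequality, and then the case $r=1$, give
$$\langle\|\phi\|_1^{2r}\rangle\lesssim(\nu\nu_E)^{-r},\qquad\langle\|\phi\|_2^2\rangle\lesssim\nu^{-2}.\tag{3.4}$$

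Say that a random variable has *size* $x$ if all its $L^r$ norms are $O(x)$. We have obtained the following sizes.

| variable | $z_j$ | $\Vert\theta\Vert_0$ | $\Vert\phi\Vert_1$ | $\Vert\mathcal M\Vert_{-2},\ \Vert\mathcal N\Vert_{-4}$ | $(\phi,\mathcal N)$ |
|---|---|---|---|---|---|
| size | $\lambda^{1/2}$ | $\nu^{-1/2}$ | $\mu\nu$ | $\nu^{-1}$ | $\mu$ |

Here $\mu\nu\le1$, and $\lambda^{-1/2}$ is comparable to $\mu\nu^{3/2}$. The norms $\|\theta\|_1$ and $\|\phi\|_2$ are controlled only in mean square. Each will occur at most to the first power in an error term.

### 3.2. Averaging over the stirring flow

An operator has *order* $-a$ if it maps $H^\sigma$ boundedly into $H^{\sigma+a}$ for all $\sigma$. The errors below depend on finitely many of these bounds. Thus $S_j$ has order $-1$. The multiplier
$$Q=\lambda(\lambda\Lambda+D)^{-1}\le\Lambda^{-1}$$
has order $-2$, uniformly in $\nu$ and $\nu_E$. Iterated commutators of $h_B$ with the smooth vector fields $T_j$ also have order $-2$.

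Let $F$ be symmetric and of order $-2$. By (2.4), the drift of $(\theta,F\theta)$ is
$$\sum_lz_l(\theta,[T_l,F]\theta)+2(\mathcal M,F\theta)+O(1),\tag{3.5}$$
where $(\theta,[T_l,F]\theta)=-2(T_l\theta,F\theta)$. The first two terms have sizes $\lambda^{1/2}\nu^{-1}$ and $\nu^{-3/2}$.

The process $y=z_iz_j/\lambda-\delta_{ij}$ has size $1$ and drift $-2\lambda y$, and it has no cross variation with $\theta$. By stationarity of $y\,(\theta,F\theta)$, the quantity $2\lambda\langle y\,(\theta,F\theta)\rangle$ is the average of $y$ times (3.5). Therefore
$$\lambda^{-1}\langle z_iz_j(\theta,F\theta)\rangle=\delta_{ij}\langle(\theta,F\theta)\rangle+O(\mu).\tag{3.6}$$
This extends to nonsymmetric $F$ by taking the symmetric part.

Suppose in addition that the $[T_l,F]$ have order $-2$. By stationarity of $z_j(\theta,F\theta)$, the quantity $\lambda\langle z_j(\theta,F\theta)\rangle$ is the average of $z_j$ times (3.5). The last two terms of (3.5) contribute $O(\lambda^{1/2}\nu^{-3/2})=O(\lambda\mu)$. Applying (3.6) to the first gives
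$$\langle z_j(\theta,F\theta)\rangle=-2\langle(T_j\theta,F\theta)\rangle+O(\mu).\tag{3.7}$$

Finally, let $R$ have order $-1$. The drift of $\lambda^{-1}z_j(\Lambda\phi,QR\theta)$ is a constant multiple of $z_j$, which averages to zero, plus
$$-z_j(\phi,R\theta)+\frac1\lambda\sum_lz_jz_l(S_l\theta,QR\theta)+\frac{z_j}\lambda(\mathcal N,QR\theta)+\frac{z_j}\lambda\Big(\Lambda Q\phi,\,R\Big[\mathcal M-\sum_lz_lT_l\theta\Big]\Big).$$
The third term is bounded by $C\lambda^{-1}|z|\|\mathcal N\|_{-4}\|\theta\|_1$. The fourth is bounded by $C\lambda^{-1}|z|\|\phi\|_1(\|\mathcal M\|_{-2}+|z|\|\theta\|_0)$. Both have average $O(\mu)$. Using (3.6) on the second term, we obtain
$$\langle z_j(\phi,R\theta)\rangle=\langle(QS_j\theta,R\theta)\rangle+O(\mu).\tag{3.8}$$

### 3.3. The averages in Fourier space

The operators to which we apply (3.7) and (3.8) act by
$$A_je^{ip\cdot x}=\sum_{m\in M}a(p,m)\,(p\times m)\,\hat e_j(m)\,e^{i(p+m)\cdot x},$$
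with a real *coefficient* $a$. A prime will denote evaluation of a symbol at $p+m$, and we put
$$d=s'-s=1+2p\cdot m.$$
Then $T_j$ has coefficient $1$, the commutator $[f,T_j]$ with a multiplier $f$ has coefficient $f'-f$, and $S_j$ has coefficient
$$b(h'-\gamma h)=-h(1+bdh').$$

For a function $u(p,m)$, define
$$\{u\}=\sum_mc_m(p\times m)^2u(p,m).$$
The sum $\sum_j\hat e_j(m)\overline{\hat e_j(\tilde m)}$ equals $c_m$ if $m=\tilde m$, and vanishes otherwise. Hence, for two families with coefficients $a$ and $\tilde a$,
$$\sum_j\langle(A_j\theta,\tilde A_j\theta)\rangle=\sum_pn_p\{a\tilde a\}.\tag{3.9}$$
This does not require the solution to be statistically homogeneous. From (2.3) and $M=-M$,
$$\{1\}=\frac s2,\qquad\{(p\cdot m)^2\}=\frac{s^2}8,\qquad\{d^2\}=\frac{s(1+s)}2.\tag{3.10}$$

## 4. The potential enstrophy cascade

The top layer can lose potential enstrophy only through viscosity. This alone does not imply a cascade, because the loss could occur in a large-scale flow of amplitude $\nu^{-1/2}$. Indeed, if the stirring is removed and $\xi$ depends on one coordinate only, there is a stationary solution with zero fluxes for every $\nu_E$. We now show that stirring excludes this possibility.

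### 4.1. The sign of the stirring term

Consider the stationary balance of $\frac12(\theta,h_B\theta)$. Its injection rate $\varepsilon_B=\frac12\sum(g_i,h_Bg_i)$ satisfies
$$\frac{\eta}{B+k_f^2}\le\varepsilon_B\le\frac\eta B.$$
The stirring contributes $\frac12\sum\langle z_j(\theta,[T_j,h_B]\theta)\rangle$, which we evaluate by (3.7) and (3.9). The term containing $\phi$ is bounded by $C\|\phi\|_1\|\theta\|_0^2$, so it has size $\mu$. Thus
$$\sum_pw_Bn_p+\nu\sum_psh_Bn_p=\varepsilon_B-\langle(J(\chi,\theta),h_B\theta)\rangle+O(\mu),\qquad w_B=\{h_B-h_B'\}.\tag{4.1}$$
For $B=b$ the cubic term vanishes identically, since $h\theta=-\chi$.

To find the sign of $w_B$, let $B\ge1$ and $X=B+s+1$. The average of $h_B'$ over the pair $\pm m$ is
$$\frac X{X^2-4(p\cdot m)^2}=\frac1X+\frac{4(p\cdot m)^2}{X^3}+\frac{16(p\cdot m)^4}{X^3(X^2-4(p\cdot m)^2)}.$$
We have $X^2-4s\ge s^2$ and $\{(p\cdot m)^4\}\le s^3/8$. The last term therefore contributes between $0$ and $2s/X^3$ to $\{h'_B\}$. By (3.10), the remaining part of $w_B$ is
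$$\frac s2\Big(\frac1{X-1}-\frac1X\Big)-\frac{s^2}{2X^3}=\frac s{2X^3}\Big(B+2+\frac1{B+s}\Big).$$
It follows that
$$\frac{(B-2)s}{2(B+s+1)^3}\le w_B\le\frac{(B+3)s}{2(B+s+1)^3}.\tag{4.2}$$
So $w_b>0$ at every wavevector when $b>2$. The terms of order $1/s$ have cancelled, and it is the deformation radius that supplies the sign.

### 4.2. Constancy of the flux

Taking $B=b$ in (4.1) gives
$$\sum_pw_bn_p\le\frac\eta b+O(\mu).\tag{4.3}$$
Since $1/w_b\lesssim1+s^2$, we obtain $\sum_{|p|\le k}n_p\le C(1+\mu)k^4$ for $k\ge1$, with $C$ independent of $k$. For $k\ge k_f$, the balance of $\frac12\|P_k\theta\|_0^2$ reads
$$\Pi_{G_1}(k)=\eta-\nu\sum_{|p|\le k}sn_p .$$
By (3.3), we also have
$$\nu\langle\|\theta\|_0^2\rangle\le\nu\sum_{|p|\le k}n_p+\frac\eta{k^2}.\tag{4.4}$$
Put $\tau=\nu(1+\mu)$, and choose $k=\max(1,\tau^{-1/6})$ in (4.4). This proves our first result.

**Theorem 1.** *Let $k_R>2$ and $\tau=\nu+(\nu\nu_E)^{-1/2}$. Under the assumptions of section 2.1, every stationary solution of (2.1)–(2.2) satisfies*
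$$\eta-C\tau k^6\le\Pi_{G_1}(k)\le\eta\quad\text{for all }k\ge k_f,\qquad\nu\langle\|\zeta_1\|_0^2\rangle\le C\tau^{1/3},$$
*with $C$ independent of $k$.*

At fixed $\eta$, the flux is thus asymptotically constant on $k_f\le k\ll\tau^{-1/6}$. The second bound is the top-layer counterpart of the weak anomalous dissipation hypothesis of [10].

## 5. The Danilov inequality

In this section we assume $\mu\le1$ and $\max(k_f,3)\le k\le b$. We set
$$B=k^2,\qquad\delta=\frac1k+\frac kb,\qquad W=b^2sh^3,$$
and note that $\delta\ge2b^{-1/2}$. By (4.2) and (4.3),
$$\sum_pWn_p\le\big(2+O_*(1/b)\big)\eta+O(\mu).\tag{5.1}$$
We will bound the fluxes by comparing their weights with $W$. We use the elementary relations
$$h_B'-h_B=-dh_Bh_B',\qquad\Big|\frac{h_B'}{h_B}-1\Big|\le\frac2{\sqrt B},\qquad|d|\lesssim_*\sqrt s,\qquad(p\times m)^2Q'\le1.\tag{5.2}$$
The first two also hold with $b$ in place of $B$. The last follows from $(p\times m)^2\le s'\le\Lambda'$.

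### 5.1. The energy flux

Let $P=1-P_k$. The energy dissipated above $k$ is
$$\Pi_E(k)=\nu\sum_{|p|>k}shn_p+\langle(P\phi,D\phi)\rangle .$$
The first term is at most $\nu\langle\|\theta\|_0^2\rangle$. By (2.5), the second equals
$$\sum_j\langle z_j(\phi,PS_j\theta)\rangle+\langle(P\phi,\mathcal N)\rangle.$$
Here $(P\phi,\mathcal N)=(\phi,\mathcal N)-(P_k\phi,\mathcal N)$ has size $\mu$. Applying (3.8) with $R=PS_j$, and then (3.9), we get
$$\Pi_E(k)=\sum_p\omega_kn_p+O\big(\mu+\nu\langle\|\theta\|_0^2\rangle\big),\qquad\omega_k=h^2\big\{(1+bdh')^2Q'\mathbf 1_{s'>k^2}\big\}.\tag{5.3}$$

For $s\ge1$ we have $D/\lambda\ge\ell s$. Hence $k^2Q'\le1/(1+\ell)=\frac13+O_*(1/b)$ whenever $s'>k^2$. Using (3.10), (5.2) and $(1+s)h\le1$, we find
$$k^2h^2\big\{(bdh')^2Q'\mathbf 1_{s'>k^2}\big\}\le\big(\tfrac16+O_*(b^{-1/2})\big)W,\tag{5.4}$$
$$k^2h^2\big\{Q'\mathbf 1_{s'>k^2}\big\}\le k^2h^2\mathbf 1_{|p|>k-1}\le2\delta^2W.\tag{5.5}$$
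The last step uses $k^2h^2/W=k^2/(bs)+k^2/b^2$. The Cauchy–Schwarz inequality now gives
$$k^2\omega_k\le\big(\tfrac16+O_*(\delta)\big)W.\tag{5.6}$$

### 5.2. The potential enstrophy flux in the bottom layer

Let $f=Bh_B$, and let $f_0=f-B/(B+1)$, which vanishes on the stirring shell. Put $\vartheta=b\chi-\Lambda\phi$. Then $f_0\zeta_2=f_0\vartheta$ and
$$J(\psi_2,\zeta_2)=\gamma J(\Psi,\vartheta+\ell\phi)+J(\phi,\vartheta).$$
Subtracting a constant from the filter does not change the flux. Therefore
$$\widetilde\Pi_{G_2}(k)=\gamma\sum_j\Big\langle\tfrac12z_j(\vartheta,[f,T_j]\vartheta)+\ell z_j(T_j\phi,f_0\vartheta)\Big\rangle+\langle(J(\phi,\vartheta),f\vartheta)\rangle.\tag{5.7}$$

We first show that the last term is $O(\mu)$. Since $f\Lambda-B$ has order $-2$, we can write $f\vartheta=-B\phi+v$, with
$$\|v\|_2\lesssim\|\theta\|_0+\|\phi\|_0,\qquad\|v\|_4\lesssim\|\theta\|_0+\|\phi\|_2.$$
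The part $-B\phi$ contributes nothing. By (3.1), the rest is bounded by
$$C\|\phi\|_1\|\theta\|_0\|v\|_2+C\|\phi\|_1^2\|v\|_4,$$
whose average is $O(\mu)$ by (3.4) and the table of sizes.

In the sum in (5.7), the terms quadratic in $\phi$ are bounded by $C|z|\|\phi\|_1^2$. This follows from (3.1) and the order of $[f,T_j]$. They too have size $\mu$. The remaining terms are $\gamma z_j(\theta,F_j\theta)$ and $\gamma z_j(\phi,R_j\theta)$, where
$$F_j=\tfrac12b^2h[f,T_j]h,\qquad R_j=b\big(\Lambda[f,T_j]h+\ell T_jf_0h\big).$$
Equations (3.7)–(3.9) give
$$\widetilde\Pi_{G_2}(k)=\gamma b^2\sum_pn_p\,h\Big\{-h'(f'-f)+Q'(h'-\gamma h)\big(\Lambda'(f'-f)+\ell f_0\big)\Big\}+O(\mu).$$
With $\rho=Q\Lambda\in(0,1)$, this rearranges to
$$\widetilde\Pi_{G_2}(k)=\gamma\sum_p(I_1-I_2-I_3+I_4)\,n_p+O(\mu),\tag{5.8}$$
where
$$\begin{aligned}I_1&=b^2h^2Bw_B,&I_2&=b^2h\{(1-\rho')(f'-f)(h'-h)\},\\ I_3&=bh^2\{\rho'(f'-f)\},&I_4&=\ell b^2hf_0\{Q'(h'-\gamma h)\}.\end{aligned}$$

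By (4.2), $I_1\ge0$. For the other terms we use (3.10), (5.2), and the bounds $B(1+s)h_B^2\le\frac14+\frac1B$ and $|f_0|\lesssim_*sh_B$. They yield
$$0\le I_2\le\big(1+O_*(k^{-1}+b^{-1/2})\big)\tfrac12B(1+s)h_B^2\,W\le\big(\tfrac18+O_*(k^{-1}+b^{-1/2})\big)W,$$
$$|I_3|\lesssim_*bh^2s^{3/2}Bh_B^2=\Big(1+\frac sb\Big)\sqrt s\,Bh_B^2\,W\le\delta W,\tag{5.9}$$
$$|I_4|\lesssim_*b^2hsh_B\Big(\sqrt s\,h^2+\frac hb\Big)=\Big(\sqrt s+1+\frac sb\Big)h_BW\lesssim_*\Big(\frac1k+\frac1b\Big)W.$$

### 5.3. A controlled sufficient condition

We insert (5.6) and the bounds on the $I_i$ into (5.3) and (5.8). Then (5.1) and Theorem 1 give the following.

**Theorem 2.** *There is a constant $A\ge1$, depending only on the lattice and the stirring weights, with the following property. Let $\nu_E\ge\nu^{-3}$, $\max(k_f,3)\le k\le b$, and $\delta=1/k+k/b$. Then every stationary solution satisfies*
$$k^2\Pi_E(k)\le\big(\tfrac13+A\delta\big)\eta+C(\mu+\nu^{1/3}),\qquad\widetilde\Pi_{G_2}(k)\ge-\big(\tfrac14+A\delta\big)\eta-C\mu,$$
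*and consequently*
$$k^2\Pi_E(k)-\Pi_{G_1}(k)-\widetilde\Pi_{G_2}(k)\le-\big(\tfrac5{12}-2A\delta\big)\eta+C(\mu+\nu^{1/3}).\tag{5.10}$$
*In particular, fix $b$, the thermal forcing, and $k$ with $\max(k_f,12A)\le k\le b/(12A)$. The left side of (5.10) is negative whenever $\nu$ is small enough and $\nu^3\nu_E$ is large enough.*

This condition involves only the parameters of the equations, and it bounds $\nu_E$ from below. For large $k_R$, its range of validity extends past $k_R$ by a factor proportional to $k_R$.

## 6. The case of weak thermal forcing

Let the thermal forcing be $\sqrt\eta$ times a fixed normalized forcing, and fix $b\ge3$. Consider any sequence of stationary solutions with
$$\nu\to0,\qquad\eta/\nu^3\to0,\qquad\mu/\eta\to0.\tag{6.1}$$
By (4.3), we may pass to a subsequence along which $n_p/\eta\to\hat n_p$ for every $p$. A hat will denote the limit of a quantity divided by $\eta$. The asymptotic statements below hold uniformly over all such limits.

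### 6.1. The energy spectrum

The cubic term in (4.1) is $O((\eta/\nu)^{3/2})=o(\eta)$, by (3.1) and (3.3). The viscous term is $o(\eta)$, by (4.3) and (4.4). Hence $\eta^{-1}\sum w_Bn_p\to\hat\varepsilon_B$ for every $B>2$.

For $s\ge L\ge3$ we have $s^{-2}\lesssim_*w_L/L$. It follows that
$$\limsup\ \eta^{-1}\sum_{s>L}n_ps^{-2}\lesssim_*L^{-2}.$$
The weights $w_B$, $\omega_k$ and $I_i$ are all $O(s^{-2})$, uniformly in $\nu$ and $\nu_E$. We may therefore take limits term by term in (4.1), (5.3) and (5.8), with $Q$ tending to $(\Lambda+\ell s)^{-1}$. In particular $\sum w_B\hat n_p=\hat\varepsilon_B\le1/B$. By (4.2), this gives
$$\sum_p\frac{B^2s}{(B+s)^3}\,\hat n_p=2+O_*(k_f^2/B)\quad(B\ge3),\qquad\sum_{L<s\le2L}\hat n_p\lesssim_*1\quad(L>0).\tag{6.2}$$

Let $\mathfrak m_B$ be the measure on $(0,\infty)$ with mass $\hat n_p$ at each point $u=s/B$. By the second bound in (6.2), these measures are precompact when tested against continuous functions that are $O(\min(u,u^{-2}))$. By the first relation, any limit $\mathfrak m$ as $B\to\infty$ satisfies
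$$\int\frac{t^2u}{(t+u)^3}\,d\mathfrak m(u)=2\qquad\text{for all }t>0.$$
The measure $4\,du/u$ satisfies the same identity. Since
$$(t+u)^{-3}=\tfrac12\int_0^\infty v^2e^{-(t+u)v}\,dv,$$
two applications of the uniqueness theorem for Laplace transforms show that
$$\mathfrak m_B\to4\,du/u.\tag{6.3}$$

The energy in a band above $k_f$ is $\frac12\sum hn_p+O(\mu^2\nu^2)$, by (3.4). Thus (6.3) determines the energy spectrum, as stated in Theorem 3(a) below. The convergence is uniform in $b$, because the functions $(k^2+b)/(k^2u+b)$ are equicontinuous and bounded below on compact intervals of $u>0$.

### 6.2. The fluxes

Let $b\to\infty$ with $k\ge k_f$ and $k^2/b\to y\in[0,\infty)$, and put $u=s/b$. By (5.2), $b\omega_k\lesssim_*\min(u,u^{-2})$. Since $\ell\to2$ and $\Lambda+2s=s(3s+4b)/(s+b)$, equations (3.10) and (5.3) give
$$b\omega_k\to\frac u{2(1+u)^3(3u+4)}\,\mathbf 1_{u>y},$$
locally uniformly for $u>0$, $u\ne y$. By (6.3), $b\hat\Pi_E(k)$ tends to
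$$\Phi(y)=\int_y^\infty\frac{2\,du}{(1+u)^3(3u+4)}=\frac1{(1+y)^2}-\frac6{1+y}+18\ln\frac{4+3y}{3+3y}.\tag{6.4}$$

Suppose further that $y=0$ and $k\to\infty$. Then $\sum I_1\hat n_p\to1$, by (4.2) and (6.2). Summing the first bound on $I_2$ over octaves of $s$ gives
$$\sum I_2\hat n_p\lesssim_*(B/b)\ln(b/B)\to0.$$
The terms $I_3$ and $I_4$ contribute $O_*(\delta)\to0$. So the normalized bottom-layer flux tends to $1$.

Finally, the restriction $k\le b$ was needed in section 5 only to control (5.5) and (5.9). For $k^2\ge b$, the second bound in (6.2) gives
$$k^2\sum_{|p|>k-1}h^2\hat n_p\lesssim_*k^{-2},\qquad\sum_p|I_3|\hat n_p\lesssim_*\frac1B\sum_pbh^2s^{3/2}\hat n_p\lesssim_*\frac{\sqrt b}{k^2}\le b^{-1/2}.$$
For $k^2\le b$ we already have $\delta\le2/k$. We have proved the following.

**Theorem 3.** *In the limit (6.1):*

*(a) For fixed $a>1$, the energy in $k<|p|\le ak$, divided by $\eta$, is*
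$$(1+o(1))\int_k^{ak}\frac{4\,dq}{q(q^2+b)}\qquad\text{as }k\to\infty,\ \text{uniformly in }b.$$

*(b) If $b\to\infty$, $k\ge k_f$ and $k^2/b\to y\in[0,\infty)$, then $b\hat\Pi_E(k)\to\Phi(y)$. If also $y=0$ and $k\to\infty$, the normalized flux $(\Pi_{G_1}+\widetilde\Pi_{G_2})/\eta$ tends to $2$.*

*(c) For every $k\ge\max(k_f,3)$, the left side of (5.10), divided by $\eta$, has a limit that is at most $-\frac5{12}+O_*(k^{-1}+k_R^{-1})$.*

### 6.3. Physical interpretation

For $k_f\ll k\ll k_R$ there are two constant downscale fluxes, as envisaged in [5]. The potential enstrophy flux is $2\eta$. The energy flux is $\Phi(0)\eta/b$, where
$$\Phi(0)=18\ln\tfrac43-5\approx0.178.$$
This is about $18\%$ of the thermal energy input, which is asymptotically $\eta/b$. The ratio of the two fluxes predicts a transition at $k_t=k_R/\sqrt{\Phi(0)}\approx2.4\,k_R$.

That transition does not occur. From (6.4), $\Phi(y)\le2/[9(1+y)^3]$, so at $k_t$ the energy flux has fallen below one thousandth of its plateau value. Moreover $y\Phi(y)\le8/243$, so in this limit $k^2\Pi_E$ stays below $\eta/30$. The Ekman term absorbs the downscale energy flux near the deformation wavenumber, while the top-layer potential enstrophy continues to smaller scales.

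The energy spectrum correspondingly steepens from $k^{-1}$ to $k^{-3}$. Under (6.1), the self-advection of the top layer is negligible. Its potential vorticity follows the $k^{-1}$ law of Batchelor and Kraichnan [23, 24], which explains why the amplitude is linear in $\eta$.

## 7. Conclusions and Discussion

With a randomly stirred bottom layer, the regime of strong Ekman damping can be analysed without phenomenological assumptions. Every stationary solution has a potential enstrophy cascade in the top layer. The same energy balance that produces the cascade also bounds the downscale energy flux, and it enforces the Danilov inequality well past $k_R$. Thus no lower bound on $\nu_E$ can, by itself, guarantee a violation in this range. The weakly forced case shows, in addition, that two constant downscale fluxes need not produce a spectral transition at $(\Pi_G/\Pi_E)^{1/2}$.

These results concern a joint limit in which the stirring amplitude grows with $\nu_E$. Equivalently, time can be measured in units of $1/\nu_E$. The Ekman coefficient is then $1$, the stirring amplitude is of order $a=\nu_E^{-1/2}$, and the thermal amplitude is of order $a^3$. In these units Theorem 1 gives a cascade for viscosities $\nu'$ with $a^4\ll\nu'\ll a^2$. We have not treated the inviscid limit with the forcing and the Ekman coefficient both fixed.

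The forcing and the viscosity also differ from those simulated in [5], so our results do not decide what happens in that simulation. For thermal forcing of order one, two further questions remain open: whether the smoothing of the bottom-layer flux can be removed, and whether the inequality persists beyond wavenumbers of order $k_R^2$.
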